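\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\title{Cotes numbers, spacing of zeros and the doubling property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Mastroianni and Totik proved that a measure on $[-1,1]$ is doubling if and only if the zeros of its orthogonal polynomials are uniformly spaced and its neighbouring Cotes numbers are comparable. We determine what each condition gives by itself. The condition on the Cotes numbers is equivalent to doubling. Uniform spacing is not, which answers a question left open by their work. If the density is positive almost everywhere, uniform spacing does imply doubling away from finitely many points $\cos(\pi j/q)$, and any interior point of this form can be exceptional.
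\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mu$ is a finite positive Borel measure with support $[-1,1]$, and $p_n$ are its orthonormal polynomials. Let $x_{n,1}<\dots<x_{n,n}$ be the zeros of $p_n$. Put $x_{n,0}=-1$ and $x_{n,n+1}=1$, and write $x_{n,k}=\cos\theta_{n,k}$ with $\theta_{n,k}\in[0,\pi]$. The \emph{Cotes numbers} $\lambda_{n,k}$ are the weights of the Gauss quadrature with these nodes. The measure is \emph{doubling} on an interval $X\subset[-1,1]$ if there is an $L$ such that $\mu(2I)\le L\mu(I)$ for all intervals $I\subset X$, where $2I$ is the concentric interval of twice the length. When $X=[-1,1]$ we simply call $\mu$ doubling. Can this property be recognized from the nodes alone, or from the weights alone? The two relevant conditions are
\begin{equation}\tag{S}
\frac1{An}\le\theta_{n,k}-\theta_{n,k+1}\le\frac An\qquad(n\ge1,\ 0\le k\le n),
\end{equation}
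which is called \emph{uniform spacing}, and
\begin{equation}\tag{C}
\frac1B\le\frac{\lambda_{n,k+1}}{\lambda_{n,k}}\le B\qquad(1\le k<n).
\end{equation}

Estimates of the type (S) go back to Erd\H os and Tur\'an \cite{ET}, and local versions were proved by Last and Simon \cite{LS}. Mastroianni and Totik \cite{MT10} showed that every doubling measure satisfies (S) and (C), and that (S) and (C) together imply doubling. Varga \cite{V} treated measures that are doubling on a subinterval, and Totik and Varga \cite{TV} treated local endpoints. All converse results known to us assume both conditions. In particular, to our knowledge it has been open since \cite{MT10} whether uniform spacing alone is equivalent to doubling.

We show that it is not, and that the other condition is. For densities that are positive almost everywhere, we also locate the points where doubling can fail under (S).

\subsection{Preliminaries}
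We write $f\asymp g$ if $f/g$ lies between two positive constants. The index $n$ is dropped from $x_{n,k}$ and $\lambda_{n,k}$ when it is clear. The classical facts below can be found in \cite{A,Si,Sz}.

The polynomials satisfy $xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}$ with $0<a_n\le1$. The zeros of $p_n$ and $p_{n+1}$ interlace, and the number of zeros of $p_n$ in any fixed subinterval of $[-1,1]$ tends to infinity. By Rakhmanov's theorem \cite{Ra}, if $\mu'>0$ a.e.\ on $[-1,1]$, then $a_n\to1/2$ and $b_n\to0$.

The Gauss measure $\gamma_n=\sum_k\lambda_k\delta_{x_k}$ has the same moments as $\mu$ up to order $2n-1$. Put $K_n(z)=\sum_{j<n}|p_j(z)|^2$. Then $\lambda_k=1/K_n(x_k)$, and $f(x)^2\le K_n(x)\int f^2d\mu$ for real polynomials $f$ of degree less than $n$. Also, $K_n(x+iy)$ is nondecreasing in $n$ and in $|y|$. Let $\ell_k$ be the fundamental polynomials of Lagrange interpolation at the $x_k$, and let $w_k=1/(\lambda_kp_n'(x_k)^2)$. Then
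\begin{equation}\label{K}
K_n(z)=\sum_k\frac{|\ell_k(z)|^2}{\lambda_k}=|p_n(z)|^2R_n(z),\qquad R_n(z)=\sum_k\frac{w_k}{|z-x_k|^2},
\end{equation}
and
\begin{equation}\label{pf}
a_n\frac{p_{n-1}(z)}{p_n(z)}=\sum_k\frac{w_k}{z-x_k}.
\end{equation}

We use the Chebyshev--Markov--Stieltjes inequalities in three forms.
\begin{enumerate}
\item[(M1)] $\lambda_k\le\mu[x_{k-1},x_{k+1}]$.
\item[(M2)] The measure of an interval $J$ is at most the sum of the Cotes numbers of the zeros in $J$ and of the next zero on each side of $J$, where there is one.
\item[(M3)] $|\mu[-1,x]-\gamma_n[-1,x]|\le1/K_n(x)$ for all $x\in[-1,1]$.
\end{enumerate}

The following device is standard in work on zero spacing; see \cite{LS,MT10}. Let $c\pm d$ be consecutive zeros of $p_n$, and let $f$ be the multiple of $p_n(x)/((x-c)^2-d^2)$ with $\int f^2d\mu=1$. Orthogonality and Chebyshev's inequality give
\begin{equation}\label{pair}
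\int(x-c)^2f^2d\mu=d^2,\qquad\int_{|x-c|\le2d}f^2d\mu\ge\frac34 .
\end{equation}
Both relations also hold with $\gamma_m$ in place of $\mu$, for every $m\ge n$.

Finally, let $\Delta_n(x)=\sqrt{1-x^2}/n+1/n^2$. For a doubling weight $\nu$ we have $1/K_n(x)\asymp\nu[x-\Delta_n(x),x+\Delta_n(x)]$ on $[-1,1]$; see \cite{MT00}. Doubling also implies that $\nu(E)/\nu(J)\to0$ uniformly as $|E|/|J|\to0$, for intervals $E\subset J\subset[-1,1]$. Hence for every $\varepsilon>0$ there is an $\eta>0$ such that
\begin{equation}\label{remez}
\int_{|t-x|\le\eta\Delta_n(x)}f^2d\nu\le\varepsilon\int f^2d\nu\qquad(\deg f<n,\ |x|\le1).
\end{equation}

\subsection{Applications}
Here are two consequences of our results.
\begin{enumerate}
\item Doubling is the hypothesis behind the weighted Bernstein and Marcinkiewicz inequalities of \cite{MT00}, and behind the estimate for $K_n$ quoted above. By Theorem \ref{cotes} it can be checked from the quadrature weights, with no information about the nodes. In fact (C) then determines the spacing of the nodes up to a constant factor.
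\item A measure that is doubling on an interval has no atoms inside it. So by Theorem \ref{spacing}, adding a point mass at $\cos\theta$ to an a.e.\ positive weight always destroys uniform spacing if $\theta/\pi$ is irrational. By Proposition \ref{atom}, it need not do so if $\theta/\pi\in(0,1)$ is rational.
\end{enumerate}

\section{Main results}

We begin with the Cotes numbers. Here the spacing hypothesis can be removed from the converse theorem of \cite{MT10}.

\begin{theorem}\label{cotes}
If $\mu$ satisfies {\rm(C)}, then $\mu$ is doubling, with a constant depending only on $B$. Consequently {\rm(C)} is equivalent to doubling, and {\rm(C)} implies {\rm(S)}.
\end{theorem}

If doubling fails badly at an interval, then (C) forces a cluster of zeros next to a nearly empty interval. We show that the zeros never fill this interval, which contradicts the assumption on the support. The decisive quantity is a divergent harmonic sum, produced by a cluster next to a gap. A sum of this kind underlies Baranov's obstruction for meromorphic inner functions with bounded derivative, as presented and generalized in \cite[Propositions 1 and 2]{Ru}.

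Next we turn to the zeros. Uniform spacing implies doubling outside a finite set that depends only on the spacing constant.

\begin{theorem}\label{spacing}
For every $A$ there is an integer $Q$ with the following property. If $\mu'>0$ a.e.\ on $[-1,1]$ and $\mu$ satisfies {\rm(S)}, then $\mu$ is doubling on every closed interval $X\subset[-1,1]$ that contains none of the points
\[
\cos\frac{\pi j}q,\qquad 1\le q\le Q,\quad 0\le j\le q .
\]
\end{theorem}

A concentration of mass near $\cos\theta$ holds one zero in place for many consecutive degrees. Meanwhile the phase of the other zeros advances by about $\theta$ at each degree. One of them must collide with the fixed zero, unless the multiples of $\theta$ miss a sizeable arc modulo $\pi$. For related results on zeros near an algebraic singularity of a doubling weight, see \cite{BD}.

The exceptional set cannot be removed, even for weights. This is the negative answer announced above.

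\begin{proposition}\label{weight}
The measure
\[
d\mu(x)=\frac{1+x}{|x|\log^2(e/|x|)}\,dx,\qquad -1\le x\le1,
\]
satisfies {\rm(S)} and is not doubling.
\end{proposition}

Moreover, every interior point allowed by Theorem \ref{spacing} is exceptional for some measure.

\begin{proposition}\label{atom}
Let $\xi=\cos\theta$, where $\theta/\pi\in(0,1)$ is rational. There is a $\rho\in(-1,1)$ such that
\[
d\mu(x)=\frac{\sqrt{1-x^2}}{1-2\rho x+\rho^2}\,dx+\delta_\xi
\]
satisfies {\rm(S)}.
\end{proposition}

The assumption $\mu'>0$ in Theorem \ref{spacing} cannot simply be dropped.

\begin{observation}
There is a purely atomic measure with support $[-1,1]$ that satisfies {\rm(S)}.
\end{observation}
\begin{proof}
List the dyadic rationals as $(t_j)=(\frac12,\frac14,\frac34,\frac18,\frac38,\dots)$. The first $n$ of them cut $[0,1]$ into pieces of length between $1/(2n+2)$ and $2/(n+1)$. Let $\mu=\sum_j\varepsilon_j\delta_{\cos\pi t_j}$ with $\varepsilon_j>0$. The monic orthogonal polynomial of degree $n$ for the $n$th partial sum is $\prod_{j\le n}(x-\cos\pi t_j)$, and it depends continuously on the moments. So we can choose the $\varepsilon_j$ inductively, so small that for every $n$ the angles $\theta_{n,k}$ are within $1/(10n)$ of $\pi t_1,\dots,\pi t_n$, in some order.
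\end{proof}

Two finer points about Theorem \ref{spacing} remain undecided.
\begin{enumerate}
\item We do not know whether the endpoints $\pm1$ can be exceptional.
\item We do not know whether $\mu'>0$ a.e.\ can be weakened to regularity in the sense of Stahl and Totik.
\end{enumerate}

\section{Proofs and details}

The proof of Theorem \ref{cotes} needs a lower bound for $K_n$ on an interval with few zeros. For $E=[\alpha,\beta]$, $x\in E$ and real $t\notin E$, put
\[
\psi(t)=\int_\alpha^\beta\frac{g(x,s)}{(s-t)^2}\,ds,\qquad g(x,s)=\frac{(\min(x,s)-\alpha)(\beta-\max(x,s))}{\beta-\alpha}.
\]
This is the height, at $s=x$, of the concave function $\log|s-t|$ above its chord over $E$.

\begin{lemma}\label{lower}
Suppose that $p_n$ has at most two zeros in $E$ and at least one outside $E$. Let $y$ and $y'$ be the next zeros to the left and right of $E$, with $y=-\infty$ or $y'=\infty$ if there is none. Let $\lambda$ bound their Cotes numbers from above. Suppose that $x\in(\alpha,\beta)$ is at distance at least $\delta/8>0$ from the zeros in $E$, and put $\rho=\min(x-y,y'-x)$. Then
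\[
K_n(x)\ge\frac1{4\lambda}\Big(1+\frac{16\rho}\delta\Big)^{-4}\exp\Big(2\sum_t\psi(t)\Big),
\]
where $t$ runs over the zeros outside $[y,y']$.
\end{lemma}
\begin{proof}
First let $y$ and $y'$ be finite, with fundamental polynomials $\ell$ and $\tilde\ell$. Write $x=(1-\tau)y+\tau y'$. By \eqref{K},
\[
\sqrt{\lambda K_n(x)}\ge|\ell(x)|^{1-\tau}|\tilde\ell(x)|^\tau=(1-\tau)^{1-\tau}\tau^\tau\prod_{t\ne y,y'}F(t),
\]
where the product is over zeros and
\[
F(t)=\frac{|x-t|}{|y-t|^{1-\tau}|y'-t|^\tau}.
\]
The factor in front of the product is at least $1/2$. If $t\notin[y,y']$, then $\log F(t)$ is the height of $\log|s-t|$ above its chord over $[y,y']$. By concavity, $\log F(t)\ge\psi(t)$. If $t\in E$, the denominator of $F(t)$ is at most
\[
(1-\tau)|y-t|+\tau|y'-t|\le|x-t|+2\tau(1-\tau)(y'-y)\le|x-t|+2\rho .
\]
So $F(t)\ge(1+16\rho/\delta)^{-1}$ for each of these at most two zeros, and the lemma follows.

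If $y'=\infty$, use $\lambda K_n(x)\ge\ell(x)^2$. The factors $|x-t|/|y-t|$ of $|\ell(x)|$ are the limits of $F(t)$ as $y'\to\infty$, so they obey the same bounds. The case $y=-\infty$ is symmetric.
\end{proof}

We will apply this with $\beta-\alpha\ge r$, $\delta\le r/4$ and $\alpha+\delta/2\le x\le\alpha+\delta$. In that situation
\begin{align}
\psi(t)&\ge\frac{\delta}{72r}&&\text{if all of $E$ is within $3r$ of $t$},\label{far}\\
\psi(t)&\ge\frac{\delta}{24(h+\delta)}&&\text{if $t=\alpha-h$ with $0<h\le r$}.\label{near}
\end{align}
For \eqref{far}, note that $\int_Eg(x,s)\,ds=(x-\alpha)(\beta-x)/2\ge\delta r/8$. For \eqref{near}, note that $g(x,s)\ge\delta/4$ on $[\alpha+\delta,\alpha+r/2]$, and that the integral of $(s-t)^{-2}$ over this interval is at least $1/(6(h+\delta))$.

\begin{proof}[Proof of Theorem \ref{cotes}]
\emph{Step 1: the local weight.} Fix $c\in[-1,1]$, and let $\Lambda_n$ be the Cotes number of a zero of $p_n$ nearest to $c$. Let $J\ni c$ be a closed interval containing at most $j$ zeros of $p_n$. These zeros and their two neighbours form a block of consecutive zeros that includes the nearest one. By (C) their Cotes numbers are within a factor $B^{j+1}$ of $\Lambda_n$, and (M2) gives
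\begin{equation}\label{few}
\mu(J)\le(j+2)B^{j+1}\Lambda_n .
\end{equation}

For large $n$, the first three zeros on one side of $c$ lie in any given punctured neighbourhood of $c$. So $\Lambda_n\to0$ by (C) and (M1). Applying \eqref{few} to $J=\{c\}$, we see that $\mu$ has no atoms.

If $\Lambda_n=\lambda_{n,k}$, then $[x_{n,k-1},x_{n,k+1}]$ contains $c$ and exactly two zeros of $p_{n+1}$. Hence $\Lambda_n\le4B^3\Lambda_{n+1}$ by (M1) and \eqref{few}. Since $\Lambda_1=\mu[-1,1]$, for every $s\in(0,\mu[-1,1]]$ there is an $n$ with $s\le\Lambda_n\le4B^3s$.

\emph{Step 2: the setting.} Put $H=100B^{10}$. Choose an integer $M\ge2$, and then an integer $N\ge(4M+2)^2$, so large that
\begin{equation}\label{MN}
49^{-4}\exp\Big(\sum_{l=2}^M\frac1{12(2l+1)}\Big)\ge192B^9H,\qquad\frac{\exp\big((N-1)/(36\sqrt N)\big)}{(1+48\sqrt N)^4}\ge192B^9H .
\end{equation}
Suppose, for a contradiction, that $I=[c-r,c+r]\subset[-1,1]$ and $\mu(2I)>2H^N\mu(I)$. Put $s_i=H^{-i}\mu(I)$ for $i\in\mathbb Z$. By symmetry we may assume that $\mu[c-2r,c]>s_{-N}$.

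For $i\ge0$, let $E_i=[\alpha_i,\beta_i]$ be the largest interval with
\[
c\in E_i\subset I,\qquad\mu[\alpha_i,c]\le s_i,\qquad\mu[c,\beta_i]\le s_i .
\]
Then $E_0=I$. We will show that every $E_i$ contains $[c-r/2,c+r/2]$. This is impossible, because $\mu(E_i)\to0$.

By Step 1 we can choose $n=n_i$ with
\begin{equation}\label{level}
3B^3s_i\le\Lambda_n\le12B^6s_i .
\end{equation}
Then $E_i$ contains at most two zeros of $p_n$. Otherwise (M1) and (C) would give $\mu(E_i)\ge B^{-2}\Lambda_n>2s_i$. So the zeros in $E_i$ and their two neighbours have Cotes numbers between $3s_i$ and $B^3\Lambda_n$.

Call $x\in E_i$ \emph{good} if $K_n(x)\Lambda_n\ge48B^6H$. By \eqref{level}, a good point satisfies $1/K_n(x)\le s_{i+1}/4$. We claim that
\begin{equation}\label{shrink}
\text{if $x<c<x'$ are good points of $E_i$, then $[x,x']\subset E_{i+1}$.}
\end{equation}
Indeed, by (M3), $\mu[x,x']$ differs from $\gamma_n(x,x']$ by at most $s_{i+1}/2$. The latter number is either $0$ or at least $3s_i$. Since $\mu[x,x']\le2s_i$, it must be $0$. Thus $\mu[x,x']\le s_{i+1}/2$, which proves \eqref{shrink}.

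\emph{Step 3: zeros outside $E_i$.} Let $j<i$, and let $-1\le u<v<c$ satisfy $\mu[u,c]=s_j$ and $\mu[v,c]=s_{j+1}$. We claim that $p_n$, where $n=n_i$, has a zero in $(u,v)$.

Suppose not. Since $s_j\ge Hs_i>5B^4\Lambda_n$, inequality \eqref{few} shows that $[u,c]$ contains at least four zeros. So $[v,c]$ contains at least three. If $x_l$ is the first of them, then (M2), (C) and (M1) give
\[
s_j/2\le\mu(u,v)\le2B^2\lambda_{l+1}\le2B^2s_{j+1}.
\]
This contradicts $H>4B^2$. The same claim holds to the right of $c$.

Taking $j=-N,\dots,-1$, we see that each $p_{n_i}$ has at least $N$ zeros in $(c-2r,c-r)$.

\emph{Step 4: the endpoints move very little.} Put $\delta_*=r/\sqrt N$. Let $i_0\ge1$ be the first index with $\alpha_{i_0}>c-r$, so that $\mu[\alpha_i,c]=s_i$ for $i\ge i_0$. Put
\[
\delta_i=\delta_*\quad(i<i_0),\qquad\delta_i=2^{-\lfloor(i-i_0)/M\rfloor}\delta_*\quad(i\ge i_0).
\]
Define $\delta_i'$ in the same way from the points $\beta_i$. We prove by induction that
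\begin{equation}\label{steps}
\alpha_{i+1}-\alpha_i\le\delta_i,\qquad\beta_i-\beta_{i+1}\le\delta_i' .
\end{equation}
Assume this for all smaller indices. Each endpoint has then moved by at most $(2M+1)\delta_*\le r/2$, so $E_i\supset[c-r/2,c+r/2]$.

Put $\delta=\delta_i\le r/4$. Choose $x\in[\alpha_i+\delta/2,\alpha_i+\delta]$ at distance at least $\delta/8$ from the at most two zeros of $p_{n_i}$ in $E_i$. We show that $x$ is good, using Lemma \ref{lower} with $E=E_i$ and $\lambda=B^3\Lambda_{n_i}$.

If $i<i_0+M$, then $\delta=\delta_*$. The $N$ zeros from Step 3 give $\rho\le3r$, and at least $N-1$ of them occur in the sum in Lemma \ref{lower}. By \eqref{far} and the second inequality in \eqref{MN}, $x$ is good.

If $i\ge i_0+M$, each of the intervals $(\alpha_{i-l},\alpha_{i-l+1})$, $1\le l\le M$, has length at most $2\delta$. By Step 3, each contains a zero $t_l$. The zero $t_1$ gives $\rho\le3\delta$. The zeros $t_2,\dots,t_M$ occur in the sum, and $\psi(t_l)\ge1/(24(2l+1))$ by \eqref{near}. By the first inequality in \eqref{MN}, $x$ is good.

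In the same way we find a good point $x'\in[\beta_i-\delta_i',\beta_i-\delta_i'/2]$. In the first case we use the same $N$ zeros, since \eqref{far} and the bound $\rho\le3r$ do not depend on the side on which they lie. Now \eqref{shrink} gives \eqref{steps}.

So every $E_i$ contains $[c-r/2,c+r/2]$, which is the desired contradiction. Hence $\mu$ is doubling with constant $2H^N$. The remaining assertions follow from \cite{MT10}.
\end{proof}

We now prepare for Theorem \ref{spacing}. The first lemma is a Harnack inequality, valid for every $\mu$.

\begin{lemma}\label{harnack}
Let $1\le n\le m$ and $G=\log(K_m/K_n)\ge0$. In the upper half-plane,
\[
|\nabla G(z)|\le4\,\frac{G(z)+5}{\Im z}.
\]
In particular, $G+5$ changes by at most a factor $e^{4d}$ over hyperbolic distance $d$.
\end{lemma}
\begin{proof}
By \eqref{K}, $G=h+g$, where $h=2\log|p_m/p_n|$ is harmonic and $g=\log(R_m/R_n)$. Since $|\nabla\log R_k(z)|\le2/\Im z$ for every $k$, we have $|\nabla g(z)|\le4/\Im z$. So $|g-g(z)|\le4$ on the disc with centre $z$ and radius $\Im z/2$. The harmonic function $h+g(z)+4$ is therefore nonnegative on this disc, and its value at the centre is $G(z)+4$. Hence $|\nabla h(z)|\le4(G(z)+4)/\Im z$.
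\end{proof}

Until the end of the proof of Theorem \ref{spacing}, we assume that $\mu$ satisfies its hypotheses and that $X\subset(-1,1)$ is a closed interval. For $x=\cos\theta\in X$, put
\[
y_n=\frac{\sin\theta}n,\qquad z_n=x+iy_n,\qquad\Gamma_n(x)=\frac{K_{2n}(z_n)}{K_n(z_n)}.
\]
Constants $C,C_1,C_2$ depend only on $A$. The threshold in the phrase ``for large $n$'' may depend on $\mu$ and $X$, but not on $x$. We fix a large number $W$, depending only on $A$; the proof will show how large it must be.

Let $n$ be large and $n\le m\le3n$. By (S), consecutive zeros of $p_m$ within $(1-|x|)/2$ of $x$ are between $y_n/C$ and $Cy_n$ apart. Hence
\begin{equation}\label{sum}
{\sum_k}'\frac{y_n^2}{(x'-x_{m,k})^2}\le C\qquad(|x'-x|\le Wy_n),
\end{equation}
where the prime omits one zero nearest to $x'$. The more distant zeros contribute only $O(1/n)$ to this sum.

Let $d_n$ be the distance from $x$ to the zeros of $p_n$. We compare the factors of $|p_m|^2$ at two heights by means of \eqref{sum}, and use that $R_m$ decreases with the height. By \eqref{K}, this gives
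\begin{equation}\label{vert}
K_n(z_n)\le C\Big(1+\frac{y_n^2}{d_n^2}\Big)K_n(x),\qquad K_{2n}(z_n)\le C_1K_{2n}(z_{2n}).
\end{equation}
At a zero $x_k$ of $p_m$ we have $K_m(x_k)=w_kp_m'(x_k)^2$. So the same comparison gives
\begin{equation}\label{atzero}
K_m(x_k+iy_n)\le C\,\frac{y_n^2R_m(x_k+iy_n)}{w_k}\,K_m(x_k)\qquad(|x_k-x|\le Wy_n).
\end{equation}

In the next lemma it is essential that $C$ does not depend on $\Gamma$.

\begin{lemma}\label{nopin}
For every $\Gamma\ge1$ there is a $Q=Q(A,\Gamma)$ with the following property. Suppose that $X$ contains no point $\cos(\pi j/q)$ with $q\le Q$. If $n$ is large, $x\in X$ and $\Gamma_n(x)\le\Gamma$, then there is an $m\in[n,2n]$ such that
\[
K_m(x_{m,k}+iy_n)\le CK_m(x_{m,k})\qquad\text{whenever }|x_{m,k}-x|\le Wy_n .
\]
\end{lemma}
\begin{proof}
The recurrence gives $p_{m+j}=D_jp_m-D_j^*p_{m-1}$, with polynomials $D_j,D_j^*$ that depend on $m$. By Rakhmanov's theorem, for fixed $j$ they tend to the Chebyshev polynomials $U_j$ and $U_{j-1}$ as $m\to\infty$.

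\emph{Step 1: choice of $m$.} Fix an integer $T\ge2/\min_X\sin\theta$. Among $\lfloor n/T\rfloor$ disjoint blocks of $T$ consecutive indices in $[n,2n)$, there is one, starting at $m$, with
\[
\frac1T\sum_{j=0}^{T-1}|p_{m+j}(z_n)|^2\le\frac{2\Gamma}nK_n(z_n)\le\frac{2\Gamma}nK_m(z_n).
\]
Define $\alpha,\beta\in\mathbb C$ by requiring $p_{m+j}(z_n)=\alpha e^{ij\theta}+\beta e^{-ij\theta}$ for $j=-1,0$. For $0\le j<T$ this formula holds with error $o(|\alpha|+|\beta|)$. The mean square of its right side over these $j$ is at least $(|\alpha|^2+|\beta|^2)/2$, by the choice of $T$. So for large $n$ the average above is at least $|\beta|^2/4$. It follows that
\begin{equation}\label{frame}
|p_{m-1}(z_n)-e^{-i\theta}p_m(z_n)|^2=4|\beta|^2\sin^2\theta\le\frac{32\Gamma\sin^2\theta}nK_m(z_n).
\end{equation}

Put $t_l=(x_{m,l}-x)/y_n$ and $\omega_l=w_l/(a_my_n\sin\theta)$, where the $w_l$ belong to $p_m$. By \eqref{pf},
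\[
\Phi(\zeta):=\frac1{\sin\theta}\Big(\cos\theta-\frac{p_{m-1}}{p_m}(x+y_n\zeta)\Big)=\cot\theta+\sum_l\frac{\omega_l}{t_l-\zeta}.
\]
This function maps the upper half-plane into itself, and $\Im\Phi(i)=R_m(z_n)/(na_m)$. Dividing \eqref{frame} by $|p_m(z_n)|^2\sin^2\theta$, we get
\[
|\Phi(i)-i|^2\le32\Gamma\,\Im\Phi(i).
\]
By the Schwarz--Pick lemma, the values $\Phi(t+i)$ with $|t|\le W$ lie in a compact subset of the upper half-plane that depends only on $A$ and $\Gamma$.

\emph{Step 2: a small residue forces a collision.} Choose $b\in(0,1]$, depending only on $A$, so that near $x$ the zeros of each $p_{m'}$, $n\le m'\le3n$, are more than $2by_n$ apart. Let $|t_k|\le W$, and put
\[
\sigma=\Im\Phi(t_k+i)=\sum_l\frac{\omega_l}{1+(t_l-t_k)^2}.
\]
We claim that $\omega_k>b^2\sigma/8$. Since $\sigma/\omega_k=y_n^2R_m(x_{m,k}+iy_n)/w_k$, the lemma will then follow from \eqref{atzero}.

Suppose that $\omega_k\le b^2\sigma/8$. Put $\Psi(\zeta)=\Phi(\zeta)-\omega_k/(t_k-\zeta)$ and $\tau=\Psi(t_k)$. Then
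\[
|\tau-\Re\Phi(t_k+i)|\le\sum_{l\ne k}\frac{\omega_l}{|t_l-t_k|(1+(t_l-t_k)^2)}\le\frac\sigma{2b}.
\]
So $|\tau|$ and $1/\sigma$ are bounded in terms of $A$ and $\Gamma$. On $[t_k-b,t_k+b]$ we have $(t_l-\zeta)^2\le2(1+(t_l-t_k)^2)$, and hence $\Psi'\ge(\sigma-\omega_k)/2\ge\sigma/4$. Therefore
\begin{equation}\label{cross}
\Phi(t_k-b)\le\tau-\frac{\sigma b}8,\qquad\Phi(t_k+b)\ge\tau+\frac{\sigma b}8 .
\end{equation}
Also $\Phi(t_k-0)=+\infty$ and $\Phi(t_k+0)=-\infty$.

For $\cos\theta\in X$, the multiples of $\theta$ modulo $\pi$ are either dense or equally spaced with step less than $\pi/Q$. By compactness there is a $J=J(X)$ such that $\theta,2\theta,\dots,J\theta$ are $2\pi/Q$-dense modulo $\pi$ for all these $\theta$. If $Q$ is large enough in terms of $A$ and $\Gamma$, we can thus find $j\le J$ with
\[
|\cot j\theta+\tau|<\sigma b/16 .
\]
In particular, $|\sin j\theta|$ is bounded below in terms of $A$ and $\Gamma$. Since $U_j(x)/U_{j-1}(x)=\cos\theta+\sin\theta\cot j\theta$, the function
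\[
\frac1{\sin\theta}\Big(\cos\theta-\frac{D_j}{D_j^*}(x+y_n\zeta)\Big)
\]
equals $-\cot j\theta+o(1)$ uniformly for $|\zeta|\le W+1$. For large $n$ it is therefore continuous there, and differs from $\tau$ by less than $\sigma b/8$.

By \eqref{cross}, this function equals $\Phi$ at some point of $(t_k-b,t_k)$ and at some point of $(t_k,t_k+b)$. These points give two zeros of $p_{m+j}$ that are less than $2by_n$ apart. As $m+j\le3n$, this contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spacing}]
In this proof $n$ runs over the powers of $2$. The endpoints $\pm1$ are among the excluded points, so $X\subset(-1,1)$.

\emph{Step 1: passing from $2n$ to $n$.} We show that there is a constant $\Gamma_*$, depending only on $A$, with the following property. If $Q\ge Q(A,\Gamma)$ and $n$ is large, then
\begin{equation}\label{descent}
\Gamma_{2n}(x)\le\Gamma\quad\Longrightarrow\quad\Gamma_n(x)\le\Gamma_* .
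\end{equation}
Apply Lemma \ref{nopin} with $2n$ in place of $n$, to get $m\in[2n,4n]$. Let $c\pm d$ be consecutive zeros of $p_n$ enclosing $x$, and take $f$ as in \eqref{pair}. Using \eqref{pair} for $\gamma_m$, together with $f^2\le K_n$, we obtain
\[
\frac34\le\sum_{|x_{m,k}-c|\le2d}\frac{K_n(x_{m,k})}{K_m(x_{m,k})}.
\]
By (S) the sum has at most $C$ terms. If $W$ is large enough, all the zeros in it are within $Wy_{2n}$ of $x$. So one of them, say $x'$, satisfies $K_m(x')\le CK_n(x')$. By Lemma \ref{nopin} and monotonicity,
\[
K_{2n}(x'+iy_{2n})\le K_m(x'+iy_{2n})\le CK_m(x')\le CK_n(x')\le CK_n(x'+iy_{2n}).
\]
The hyperbolic distance from $x'+iy_{2n}$ to $z_n$ is at most $C$. So Lemma \ref{harnack} gives \eqref{descent}.

We now fix $\Gamma=\max(\Gamma_*,32C_1)$ and $Q=Q(A,\Gamma)$. Both depend only on $A$.

\emph{Step 2: $\Gamma_n$ is bounded.} We have $\int K_n\,d\mu=n$. So for $\mu$-a.e.\ $x$, the bound $K_n(x)\le n^2$ holds for all but finitely many $n$. As $\mu'>0$ a.e., this is also true for Lebesgue-a.e.\ $x$. The set where $d_n<n^{-2}$ has length at most $2/n$. By the Borel--Cantelli lemma and \eqref{vert}, it follows that $K_n(z_n)=O(n^4)$ for a.e.\ $x\in X$.

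For such an $x$, we have $\Gamma_n(x)\le\Gamma$ for infinitely many $n$. Otherwise \eqref{vert} would give $K_{2n}(z_{2n})\ge32K_n(z_n)$ for all but finitely many $n$. Descending by \eqref{descent}, we get $\Gamma_n(x)\le\Gamma$ for all $n\ge n_0$, where $n_0$ does not depend on $x$. By continuity this holds for every $x\in X$.

\emph{Step 3: doubling.} From now on, implied constants may depend on $\mu$ and $X$. Let
\[
\Omega_n=\{z:\ |\Re z-x|\le Wy_n,\ \ y_n/2\le\Im z\le y_n\}.
\]
By Step 2 and Lemma \ref{harnack}, $\log(K_{2n}/K_n)$ is $O(1)$ on $\Omega_n$, and its gradient there is $O(n)$.

For $m=n$ and $m=2n$, the second derivatives of $\log|p_m|$ are $O(n^2)$ on $\Omega_n$, by \eqref{sum}. Also $|\nabla\log R_m|=O(n)$ there. So $\nabla\log K_m$ varies by $O(n)$ on $\Omega_n$. Since $z_n,z_{2n}\in\Omega_n$, we conclude that
\[
|\nabla\log K_{2n}(z_{2n})|\le|\nabla\log K_n(z_n)|+O(n).
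\]
Summing from $n_0$ gives $|\nabla\log K_n(z_n)|=O(n)$. It follows that $K_m(z)\asymp K_n(z_n)$ for all $z\in\Omega_n$ and all $m\in[n,2n]$. For the $m$ supplied by Lemma \ref{nopin}, we therefore have
\begin{equation}\label{comp}
\lambda_{m,k}\asymp1/K_n(z_n)\qquad\text{whenever }|x_{m,k}-x|\le Wy_n .
\end{equation}

Let $I\subset X$ be a short interval with centre $x$. Choose $n$ with $C_2y_n\le|I|<2C_2y_n$. Here $C_2$ is so large that $I$ contains three zeros of every $p_m$, $n\le m\le2n$. The zeros of $p_m$ in $2I$ and their two neighbours are at most $C$ in number. If $W$ is large enough, they all lie within $Wy_n$ of $x$. Now (M1), (M2) and \eqref{comp} give $\mu(2I)=O(\mu(I))$. The intervals that are not short have measure bounded below, so the proof is complete.
\end{proof}

It remains to construct the examples. Both come from the following criterion.

\begin{lemma}\label{transfer}
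Let $\xi\in(-1,1)$. Suppose that $d\nu=(x-\xi)^2d\mu$ is a doubling weight, with orthonormal polynomials $\tilde p_n$. If there is a $c_0>0$ such that $\tilde p_n$ has no zero within $c_0/n$ of $\xi$ for all large $n$, then $\mu$ satisfies {\rm(S)}.
\end{lemma}
\begin{proof}
It suffices to consider large $n$. Let $x_k=c-d$ and $x_{k+1}=c+d$ be consecutive zeros of $p_n$, and take $f$ as in \eqref{pair}. Applying Gauss quadrature for $\mu$ to $\int\tilde p_{n-1}f\,d\nu=0$, we get
\[
\sum_{j=k,k+1}\lambda_j(x_j-\xi)^2f(x_j)\,\tilde p_{n-1}(x_j)=0 .
\]
The numbers $f(x_k)$ and $f(x_{k+1})$ are nonzero and have the same sign. If $p_n(\xi)\ne0$, these relations show that $\tilde p_{n-1}$ alternates in sign at $x_1,\dots,x_n$. If $p_n(\xi)=0$, they show that its zeros are the other zeros of $p_n$. In both cases:
\begin{itemize}
\item each $[x_k,x_{k+1}]$, $1\le k<n$, contains a zero of $\tilde p_{n-1}$;
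\item each $(x_k,x_{k+1})$, $0\le k\le n$, contains at most one.
\end{itemize}
Since $\nu$ satisfies (S), the second statement gives the upper bound in (S) for $\mu$.

For the lower bound, let $1\le k<n$. It is enough to show that $d/\Delta_n(c)$ is bounded below. If $|c-\xi|<4d$, then $\tilde p_{n-1}$ has a zero within $5d$ of $\xi$, so $d\ge c_0/(5n)$. If $|c-\xi|\ge4d$, then \eqref{pair} gives
\[
\int_{|x-c|\le2d}f^2d\nu\ge\frac3{16}(c-\xi)^2,\qquad\int f^2d\nu\le(|c-\xi|+d)^2\le\frac{25}{16}(c-\xi)^2 .
\]
By \eqref{remez}, $2d\ge\eta\Delta_n(c)$ with a fixed $\eta>0$.

Finally let $d=1-x_{n,n}$, and let $f$ be the multiple of $p_n(x)/(x-x_{n,n})$ with $\int f^2d\mu=1$. Then $\int(1-x)f^2d\mu=d$, so $f^2d\mu$ has mass at least $1/2$ on $[1-2d,1]$. For large $n$ we have $d\le(1-\xi)/4$. This interval then carries at least the fraction $(1-\xi)^2/32$ of the mass of $f^2d\nu$. By \eqref{remez}, $n^2d$ is bounded below. The endpoint $-1$ is treated in the same way.
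\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
As $r\to0$, we have $\mu[0,r]\ge1/\log(e/r)$, while $\mu[r,3r]=O(1/\log^2(e/r))$. So $\mu$ is not doubling.

We apply Lemma \ref{transfer} with $\xi=0$. Here
\[
d\nu=(1+x)v(x)\,dx,\qquad v(x)=\frac{|x|}{\log^2(e/|x|)}.
\]
We have $v(\pm1)=1$ and $1\le xv'(x)/v(x)\le3$ for $x\ne0$. So both $v$ and $\nu$ are doubling. Let $P_n$ be the orthonormal polynomials of the even weight $v$. In this proof $a_n$ and $K_n$ refer to $v$. By Rakhmanov's theorem, $a_n\asymp1$.

The polynomial $(1+x)\tilde p_n$ is a multiple of $P_{n+1}-c_nP_n$, where $c_n=P_{n+1}(-1)/P_n(-1)$. By parity and the recurrence at $x=1$, we have $a_{n+1}\le|c_n|\le1/a_{n+1}$. Thus $|P_{n+1}|\asymp|P_n|$ at every zero of $\tilde p_n$. One of $n$ and $n+1$ is even. It therefore suffices to find constants $c,C>0$ such that, for even $m\ge2$,
\begin{equation}\label{odd}
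P_m(x)\ne0\quad\text{and}\quad|P_{m\pm1}(x)|\le Cm|x|\,|P_m(x)|\qquad(|x|\le c/m).
\end{equation}

For an even or odd polynomial $g$, integrating $(xg^2v)'$ over $[-1,1]$ gives
\[
2g(1)^2=\int g^2(v+xv')\,dx+2\int xgg'v\,dx,\qquad\text{where }2v\le v+xv'\le4v .
\]
For $g=P_{m+1}$ the last integral is $m+1$, and so $P_{m+1}(1)^2\le m+3$. Next take the reproducing kernel
\[
g(x)=\sum_{j\le m}P_j(0)P_j(x)=a_{m+1}P_m(0)\frac{P_{m+1}(x)}x .
\]
The last integral is now the value of $xg'$ at $0$, which is $0$. Hence
\[
K_m(0)\le\int g^2v\,dx\le g(1)^2\le(m+3)P_m(0)^2 .
\]

The zeros of $P_m$ are symmetric, and $0$ is not among them. Since $v$ satisfies (S), they are at distance at least $2c/m$ from $0$, for some $c>0$. By \eqref{K} and \eqref{pf}, the derivative of $a_mP_{m-1}/P_m$ on $|x|\le c/m$ has modulus at most
\[
4K_m(0)/P_m(0)^2\le4(m+3).
\]
Since $P_{m-1}(0)=0$, this proves \eqref{odd} for $P_{m-1}$. The recurrence then gives it for $P_{m+1}$.
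\end{proof}

\begin{proof}[Proof of Proposition \ref{atom}]
The absolutely continuous part of $\mu$ is a Bernstein--Szeg\H o weight. Its orthogonal polynomials are $u_n=U_n-\rho U_{n-1}$, and they all have the same norm \cite[\S2.6]{Sz}. Put
\[
\varphi_n=n\theta+\arg(e^{i\theta}-\rho),\qquad\kappa=\frac{|e^{i\theta}-\rho|}{\sin\theta}.
\]
The numbers $\varphi_n$ take finitely many values modulo $2\pi$. So we can choose $\rho$ such that $\cos\varphi_n\ne0$ for all $n$.

The weight $d\nu=(x-\xi)^2d\mu$ is doubling. Put $k_n(x)=\sum_{j<n}u_j(\xi)u_j(x)$, and consider
\[
F_n(x)=u_n(x)-u_n(\xi)\,\frac{k_n(x)}{k_n(\xi)}.
\]
This polynomial has degree $n$ and vanishes at $\xi$. It is orthogonal to $(x-\xi)g$ whenever $\deg g\le n-2$. Hence $F_n$ is a multiple of $(x-\xi)\tilde p_{n-1}$.

Put $x=\cos(\theta+\zeta/n)$. The formula $U_j(\cos t)=\sin((j+1)t)/\sin t$ gives
\[
u_j(x)=\kappa\sin(\varphi_j+j\zeta/n)+o(1)
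\]
as $n\to\infty$, uniformly for $j\le n$ and for complex $\zeta$ in compact sets. Summing over $j$, we get $k_n(x)/k_n(\xi)\to\sin\zeta/\zeta$. Therefore
\[
\frac{F_n(x)}\kappa=\sin(\varphi_n+\zeta)-\sin\varphi_n\,\frac{\sin\zeta}\zeta+o(1).
\]
Only finitely many main terms occur here. Each has a simple zero at $\zeta=0$, with derivative $\cos\varphi_n$. By Hurwitz's theorem, for large $n$ the only zero of $F_n$ in a fixed disc $|\zeta|<c$ is a simple zero at $\zeta=0$. So $\tilde p_{n-1}$ has no zero in this disc, and Lemma \ref{transfer} applies.
\end{proof}

\end{document}
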